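# Optimal Marcinkiewicz estimates for degenerate parabolic equations with Morrey measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $u_t-\operatorname{div}a(Du,x,t)=\mu$, where $a$ has $p$-growth, $p\ge2$, and $|\mu|(Q_r)\le Kr^{n+2-\theta}$. Baroni (locally) and Bui and Duong (globally) proved that $Du$ lies in the weak Lebesgue space with exponent $p-1+\frac1{\theta-1}$. We show that the optimal exponent is $\max\{p-1+\frac1{\theta-1},\frac{p\theta}{2(\theta-1)}\}$, which is strictly larger when $p>2$ and $\theta<2$. For $\theta>2$ we prove the global estimate on every bounded open set, with merely measurable coefficients. Examples show that the exponent, the second Lorentz index and the power of the total mass cannot be improved.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$ and $p\ge2$. Let $\Omega\subset\mathbb R^n$ be bounded and open, and let $\Omega_T=\Omega\times(0,T)$. We study

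$$u_t-\operatorname{div}a(Du,x,t)=\mu\ \text{ in }\Omega_T,\qquad u=0\ \text{ on }\partial_p\Omega_T.\tag{1.1}$$

Here $\mu$ is a finite signed measure on $\Omega_T$, extended by zero. The field $a:\mathbb R^n\times\mathbb R^{n+1}\to\mathbb R^n$ is continuous in $\xi$ and measurable in $(x,t)$. For some $\nu,L>0$ it satisfies

$$|a(\xi,x,t)|\le L|\xi|^{p-1},\qquad (a(\xi,x,t)-a(\xi',x,t))\cdot(\xi-\xi')\ge\nu|\xi-\xi'|^p.\tag{1.2}$$

Solutions are understood as SOLA (solutions obtained as limits of approximations, see §2). Our estimates hold for every SOLA, and we do not address uniqueness.

For $z=(x,t)$ put

$$Q_r^\lambda(z)=B_r(x)\times(t-\lambda^{2-p}r^2,\ t+\lambda^{2-p}r^2),\qquad Q_r(z)=Q_r^1(z).$$

We write $\langle f\rangle_E$ for the mean of $f$ over $E$. For $1<\theta\le n+2$ set

$$M=|\mu|(\Omega_T),\qquad [\mu]_\theta=\sup_{z,r}r^{\theta-n-2}|\mu|(Q_r(z)),\qquad p_1=p-1+\tfrac1{n+1}.$$

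The Lorentz quasinorm $\|f\|_{L^{q,s}}$ is the $L^s(d\lambda/\lambda)$ norm of $\lambda|\{|f|>\lambda\}|^{1/q}$.

Two additional conditions will appear, each with a scale $R_0>0$.

**(D$_\gamma$)** $|B_r(y)\setminus\Omega|\ge\gamma|B_r|$ for all $y\in\partial\Omega$ and $r\le R_0$.

**(R$_\delta$)** For each $y\in\partial\Omega$ and $r\le R_0$ there are orthonormal coordinates centred at $y$ in which
$$B_r\cap\{x_n>\delta r\}\subset B_r\cap\Omega\subset\{x_n>-\delta r\}.$$
Moreover, $\langle\Theta_B^2\rangle_{B\times I}\le\delta^2$ for every ball $B$ of radius at most $R_0$ and every bounded interval $I$, where
$$\Theta_B(x,t)=\sup_{\xi\ne0}|\xi|^{1-p}\,|a(\xi,x,t)-\langle a(\xi,\cdot,t)\rangle_B|.$$

Condition (R$_\delta$) is the Reifenberg and small-BMO hypothesis of [BD]. That paper uses only short intervals $I$, which is equivalent by subdivision. We always take $\delta\le1/100$, so (R$_\delta$) implies (D$_\gamma$) with $\gamma=4^{-n}$.

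### 1.2 Known results

Following Mingione's elliptic theory [Mi], Baroni [Ba1] proved that $[\mu]_\theta<\infty$ implies

$$Du\in L^{m_0,\infty}_{\rm loc},\qquad m_0=p-1+\frac1{\theta-1}.$$

His result holds for measurable coefficients when $\theta$ exceeds a threshold in $(1,2)$, and for all $\theta>1$ when the coefficients are more regular.

Bui and Duong [BD, Theorem 1.3] obtained the global bound
$$\|Du\|_{L^{m_0,\infty}(\Omega_T)}\le C(M^{n/(n+1)}+1).$$
They assume (1.2), (R$_\delta$) and $|D_\xi a|\le L|\xi|^{p-2}$. They also ask about the optimal power of $M$.

Later global estimates use the fractional maximal function of $\mu$ (Byun, Park and Shin [BPS]) or strong fractional maximal functions (Bui [Bu]). For $p=2$, estimates on uniformly thick and Reifenberg flat domains are due to Nguyen [Ng].

Marcinkiewicz estimates for $p<2$ were proved by Baroni [Ba2] and Park [Pa]. The number $\frac{p\theta}{2(\theta-1)}$ already occurs in their work, in local estimates for product measures $\mu_1(x)\otimes\mu_2(t)$ with $\mu_1$ bounded. To my knowledge, $m_0$ has remained the best known exponent for general Morrey measures when $p\ge2$.

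### 1.3 New results

Define

$$m=\max\Big\{m_0,\ \frac{p\theta}{2(\theta-1)}\Big\}=m_0+\frac{(p-2)(2-\theta)_+}{2(\theta-1)}.$$

All constants may depend on $n,p,\nu,L$. We indicate only further dependencies.

**Theorem 1.** *Assume (1.2) and $[\mu]_\theta\le K$. Every SOLA of (1.1) satisfies*

$$\sup_{\lambda>0}\lambda^m|\{|Du|>\lambda\}|\le C\,M\Big(K^{\frac1{\theta-1}}+M^{\frac1{n+1}}\Big)\tag{1.3}$$

*in each of the following cases.*

1. *$2<\theta\le n+2$, with no further assumption on $a$ or $\Omega$. Here $C=C(\theta)$.*
2. *(D$_\gamma$) holds and $2-\varepsilon_0<\theta\le2$, where $\varepsilon_0=\varepsilon_0(\gamma)>0$. Here $C=C(\theta,\gamma,\operatorname{diam}\Omega/R_0)$.*
3. *$1<\theta\le2$ and (R$_\delta$) holds, where $\delta=\delta(\theta)>0$. Here $C=C(\theta,\operatorname{diam}\Omega/R_0)$.*

**Theorem 2 (optimality).** *Let $1<\theta<n+2$ and $K>0$, and let $\Omega_T$ be arbitrary. For every sufficiently small $M>0$ there is a measure $\mu\ge0$, compactly supported in $\Omega_T$, with mass $M$ and $[\mu]_\theta\le K$, that has the following property. For every $a$ satisfying (1.2) and every SOLA $u$,*

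$$\limsup_{\lambda\to\infty}\lambda^m|\{|Du|>\lambda\}|\ge c(\theta)\,MK^{\frac1{\theta-1}}.\tag{1.4}$$

*For $\theta=n+2$ the same holds for a Dirac mass, with $K=M$. In particular, $Du\notin L^{m,s}(\Omega_T)$ for every $s<\infty$.*

These theorems improve the known results in four ways.

- **Exponent.** For $p>2$ and $\theta<2$ the exponent is strictly larger than $m_0$, which also improves the interior estimate. For example, $p=4$ and $\theta=3/2$ give $m=6$ and $m_0=5$. The new exponent is optimal for all $p$ and $\theta$.
- **Domain and coefficients.** For $\theta>2$, both flatness and the BMO condition are removed. For $\theta$ at or slightly below $2$, every Lipschitz domain and all measurable coefficients are allowed.
- **Nonlinearity.** Differentiability of $a$ in $\xi$ is never used.
- **Total mass.** For fixed $K$ and $\Omega_T$, the mass $M$ is bounded and (1.3) gives $\|Du\|_{L^{m,\infty}}\le CM^{1/m}$, with no additive constant. For $\theta<n+2$ the power $1/m$ is optimal. For $\theta=n+2$, estimate (1.3) with $K=M$ is sharp up to a constant.

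Case 1 cannot extend to $\theta<2$ in general. For $n=p=2$ and $0<\alpha<1$, Meyers' function $w=|x|^{\alpha-1}x_1$ solves a uniformly elliptic equation whose coefficients are smooth away from $0$ [Me]. If $\zeta$ is a cutoff equal to $1$ near $0$, then $u=t\zeta w$ solves (1.1) with bounded $\mu$. But $Du\notin L^{m,\infty}$ when $m(1-\alpha)>2$.

Cases 2 and 3 follow from an estimate for arbitrary measures. Define the lower semicontinuous function

$$\mathcal N\mu(z)=\sup\{\lambda>0:\ |\mu|(Q_r^\lambda(z))>\lambda r^{n+1}\text{ for some }r>0\},\qquad\sup\emptyset=0.$$

**Theorem 3.** *Assume (1.2), and let $p_1<q<\infty$ and $1\le s\le\infty$. Suppose that either (D$_\gamma$) holds and $q<\bar q$, where $\bar q=\bar q(\gamma)>p$, or (R$_\delta$) holds, where $\delta=\delta(q)>0$. Then every SOLA satisfies*

$$\|Du\|_{L^{q,s}(\Omega_T)}\le C\|\mathcal N\mu\|_{L^{q,s}(\mathbb R^{n+1})},\qquad C=C(q,\gamma,\operatorname{diam}\Omega/R_0).$$

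The operators $\mathcal M_1^\lambda\mu=\sup_r r^{-n-1}|\mu|(Q_r^\lambda)$ were introduced in [BPS]. The estimate proved there for general measures involves $\mathcal M_1^1\mu$ and additive terms. We have $\mathcal N\mu\le\max\{1,\mathcal M^1_1\mu\}$. Keeping the thin cylinders $Q_r^\lambda$ in the final estimate is what produces the larger exponent.

The proofs use the comparison method of [CP], the intrinsic stopping times of [KL, AM, Ba1], and the truncation estimates of [BDGO, KM]. Further credit is given where it applies.

## 2. Preliminaries

Cylinders without an indicated centre are centred at the origin. We write $sQ_r^\lambda(z)=Q_{sr}^\lambda(z)$ and $T_k(s)=\max\{-k,\min\{s,k\}\}$. Functions in $W_0^{1,p}$ are extended by zero. We often abbreviate $a(\xi,x,t)$ to $a(\xi)$. Tests involving the solution are justified by Steklov averaging, as usual.

We use three standard facts.

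**Solvability** [Li]. Let $U$ be bounded and open, and let $I$ be a bounded interval. Suppose $g\in L^p(I;W^{1,p}(U))\cap C(\bar I;L^2(U))$ and $g_t\in L^{p'}(I;W^{-1,p'}(U))$. Then $w_t=\operatorname{div}a(Dw)$ has a solution in the same class such that $g-w$ lies in $L^p(I;W_0^{1,p}(U))$ and vanishes initially. Testing with $g-w$ bounds $\|Dw\|_p$ in terms of $\|Dg\|_p$ and the norm of $g_t$.

**Hardy's inequality** [MMP]. If $U\ne\mathbb R^n$ is convex and open, $1<q<\infty$ and $f\in W_0^{1,q}(U)$, then $\|f/\operatorname{dist}(\cdot,\partial U)\|_q\le C_q\|Df\|_q$.

**Iteration lemma** [Gi, Lemma 6.1]. Let $\phi\ge0$ be bounded on $[\alpha,\beta]$. If $\phi(r)\le\frac12\phi(r')+E(r'-r)^{-N}$ whenever $r<r'$, then $\phi(\alpha)\le C_NE(\beta-\alpha)^{-N}$.

### SOLA and scaling

A SOLA is a limit in $L^{p-1}(0,T;W_0^{1,p-1}(\Omega))$ of energy solutions $u_j$ of (1.1) with data $\mu_j\in L^\infty(\Omega_T)$. The data are required to converge to $\mu$ in distributions and to satisfy

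$$\limsup_j|\mu_j|(Q)\le|\mu|(\bar Q)\quad\text{for every cylinder }Q=B\times I.$$

By [BDGO], solutions whose data are bounded in $L^1$ are precompact in this space, so a SOLA exists. Every SOLA is a distributional solution.

Extend $u_j$ by zero for $t<0$ and for $x\notin\Omega$. Continue it past $T$ by solving the equation with zero right-hand side. By the same compactness, along a subsequence $u_j\to u$ and $Du_j\to Du$ in $L^{p-1}_{\rm loc}(\mathbb R^{n+1})$, for an extension of $u$. We work with this extension throughout.

*Rescaling $Q_r^\lambda(z_0)$ to $Q_1$* means passing to

$$\tilde u(x,t)=\frac{u(x_0+rx,\ t_0+\lambda^{2-p}r^2t)}{\lambda r},\qquad \tilde a(\xi,x,t)=\lambda^{1-p}a(\lambda\xi,\ x_0+rx,\ t_0+\lambda^{2-p}r^2t).$$

This preserves (1.2), (D$_\gamma$) and (R$_\delta$), with $R_0$ replaced by $R_0/r$. The new datum satisfies

$$|\tilde\mu|(Q_s)=\frac{|\mu|(Q^\lambda_{sr}(z_0))}{\lambda r^{n+1}}.$$

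All lemmas below apply to rescaled solutions.

### Homogeneous solutions and comparison

For $Q=B\times I$, let $\mathcal H(Q)$ be the set of $w\in L^p(I;W^{1,p}(B))\cap C(\bar I;L^2(B))$ such that

- $\zeta w\in L^p(I;W_0^{1,p}(\Omega\cap B))$ for all $\zeta\in C_c^\infty(B)$, so in particular $w=0$ outside $\Omega$;
- $w_t=\operatorname{div}a(Dw)$ in $(\Omega\cap B)\times I$.

**Lemma 1.** *For all $k,\lambda>0$,*

$$\nu\int|DT_ku|^p\le kM,\qquad|\{|Du|>\lambda\}|\le CM^{\frac{n+2}{n+1}}\lambda^{-p_1}.\tag{2.1}$$

*Moreover, given $R,\varepsilon>0$ there is $\kappa=\kappa(R,\varepsilon)>0$ with the following properties.*

*(a) If $M\le\kappa$, then $\int_{Q_R}(|u|^{p-1}+|Du|^{p-1})\le\varepsilon$.*

*(b) If $|\mu|(\bar Q_R)\le\kappa$, then for all large $j$ there is $w_j\in\mathcal H(Q_R)$ with*

$$\int_{Q_R}\big(|u-w_j|^{p-1}+|Du-Dw_j|^{p-1}\big)\le\varepsilon,\qquad\sup_{|t|<R^2}\int_{B_R}|u_j-w_j|\,dx\le1.$$

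*Proof.* Let $w_j$ solve the homogeneous equation in $(\Omega\cap B_R)\times(-R^2,R^2)$ with parabolic boundary values $u_j$. We treat two cases together: $f=u_j$ with $M'=\|\mu_j\|_1$, and $f=u_j-w_j$ with $M'=|\mu_j|(Q_R)$.

Testing with $T_kf$ gives

$$\nu\int|DT_kf|^p\le kM',\qquad\sup_t\int|f|\,dx\le M'.$$

The second bound follows by dividing the tested equation by $k$ and letting $k\to0$.

Apply the Gagliardo–Nirenberg inequality $\int|g|^{p+p/n}dx\le C\|Dg\|_p^p\|g\|_1^{p/n}$ to $T_kf$ on each time slice. This yields

$$|\{|f|\ge k\}|\le C(M')^{1+p/n}k^{-(p-1+p/n)}.$$

Also $|\{|Df|>\lambda\}|\le|\{|f|\ge k\}|+CkM'\lambda^{-p}$. Choosing $k^{n+1}=M'\lambda^n$ gives

$$|\{|Df|>\lambda\}|\le C(M')^{\frac{n+2}{n+1}}\lambda^{-p_1}.$$

Both weak-type exponents exceed $p-1$. Hence $\int_{Q_R}(|f|^{p-1}+|Df|^{p-1})\to0$ uniformly as $M'\to0$. All assertions now follow from the convergence of $u_j$, lower semicontinuity, and the condition on $\limsup_j|\mu_j|$. ∎

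If $M=0$ then $u=0$, so from now on $M>0$.

**Lemma 2.** *If $w\in\mathcal H(Q_R)$ and $\langle|w/R|^{p-1}\rangle_{Q_R}\le H$, then*

$$\sup_{Q_{R/2}}|w/R|+\langle|Dw|^p\rangle_{Q_{R/2}}\le C(H).$$

*The constant does not depend on the open set $\Omega$.*

*Proof.* This is the standard argument of [DiB, Chapter V]. Scale to $R=1$. For $k\ge0$ the function $f=(\pm w-k)_+$ has zero boundary values on $\partial\Omega$. We may therefore test with $\pm f\zeta^p$, where $\zeta$ is a cutoff. For $\frac12\le r<r'\le1$ we obtain

$$\sup_{|t|<r^2}\int_{B_r}f^2dx+\int_{Q_r}|Df|^p\le\frac C{(r'-r)^p}\int_{Q_{r'}}(f^p+f^2).\tag{2.2}$$

For $k\ge1$, let $Y_i$ be the integral of $(\pm w-k(1-2^{-i}))_+^p$ over $Q_{r+2^{-i}(r'-r)}$. Inequality (2.2) and the parabolic Sobolev embedding into $L^{p(n+2)/n}$ give De Giorgi's recursion

$$Y_{i+1}\le C^{i+1}k^{-2p/n}\big((r'-r)^{-p}Y_i\big)^{1+p/n}.$$

It follows that

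$$\sup_{Q_r}|w|\le1+C(r'-r)^{-\frac{n+p}2}\Big(\int_{Q_{r'}}|w|^p\Big)^{1/2}\le\frac12\sup_{Q_{r'}}|w|+\frac{C(1+H)}{(r'-r)^{n+p}}.$$

The first inequality shows that $w$ is locally bounded. Apply the iteration lemma on $[\frac23,\frac34]$, and then use (2.2) with $k=0$. ∎

## 3. Arbitrary open sets: proof of Theorem 1, case 1

Let $\ell=K^{1/(\theta-1)}+M^{1/(n+1)}$. Rescaling $Q_\ell$ to $Q_1$ replaces $K$ by $K\ell^{1-\theta}$ and $M$ by $M\ell^{-n-1}$, and it divides volumes by $\ell^{n+2}$. So we may assume $K,M\le1$, and we must show

$$|\{|Du|>\lambda\}|\le CM\lambda^{-m}.\tag{3.1}$$

Let $\sigma\in(0,\frac12]$ and $A\ge1$ be constants to be chosen. For $i\ge0$ put

$$r_i=\sigma^i,\qquad\lambda_i=Ar_i^{1-\theta},\qquad k_i=\lambda_ir_i.$$

**Step 1: a Morrey bound for $u$.** Fix any $z_0\in\mathbb R^{n+1}$ and let $Q^i=Q_{r_i}^{\lambda_i}(z_0)$. Since $\lambda_i\ge1$,

$$|\mu|(\overline{Q^i})\le r_i^{n+2-\theta}=A^{-1}\lambda_ir_i^{n+1}.$$

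We claim that

$$\langle|u|^{p-1}\rangle_{Q^i}\le k_i^{p-1}\quad\text{for all }i.\tag{3.2}$$

After rescaling $Q^0$ to $Q_1$, the total mass is at most $1/A$. Thus Lemma 1(a) gives (3.2) for $i=0$ if $A$ is large.

Suppose (3.2) holds for some $i$, and rescale $Q^i$ to $Q_1$. Then $\langle|\tilde u|^{p-1}\rangle_{Q_1}\le1$ and $|\tilde\mu|(\bar Q_1)\le1/A$. The cylinder $Q^{i+1}$ becomes $Q'=Q_\sigma^{\sigma^{1-\theta}}\subset Q_{1/2}$.

If $A$ is large in terms of $\sigma$, Lemma 1(b) applies with $\varepsilon=\min\{1,|Q'|\}$. Lemma 2 gives $|w_j|\le C_1$ on $Q_{1/2}$, where $C_1$ is independent of $\sigma$, $A$ and $i$. Therefore

$$\langle|\tilde u|^{p-1}\rangle_{Q'}^{1/(p-1)}\le C_1+1.$$

Because $\theta>2$, we can fix $\sigma$ so that $C_1+1\le\sigma^{2-\theta}=k_{i+1}/k_i$. We then fix $A$. This proves (3.2).

The same comparison gives $\int_{B_{1/2}}|\tilde u_j(x,t)|\,dx\le C$ for $|t|<\frac14$ and all large $j$. Pass to the limit and cover the time axis by countably many such intervals. For every $x_0$ and $i$ we obtain

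$$\langle|u(\cdot,t)|\rangle_{B_{r_i/2}(x_0)}\le C_2k_i\quad\text{for a.e. }t.\tag{3.3}$$

**Step 2: truncation.** Let $k=2C_2k_i$ and $f=\min\{(|u|-k)_+,k\}$. Cover $\mathbb R^n$ by balls of radius $r_i/2$ with bounded overlap. By (3.3), for a.e. $t$ the function $f(\cdot,t)$ vanishes on at least half of each ball. Poincaré's inequality and (2.1) give

$$k^p|\{|u|\ge2k\}|\le\int f^p\le Cr_i^p\int|DT_{2k}u|^p\le Cr_i^pkM.$$

Hence

$$|\{|Du|>\lambda_i\}|\le|\{|u|\ge2k\}|+\lambda_i^{-p}\int|DT_{2k}u|^p\le Cr_i\lambda_i^{1-p}M\le CM\lambda_i^{-m}.$$

The sequence $\lambda_i$ is geometric, so (3.1) follows for all $\lambda\ge A$. For $\lambda<A$ it follows from (2.1), since $M\le1$ and $m\ge p_1$. ∎

## 4. Gradient estimates for homogeneous equations

### 4.1 Measurable coefficients

We use the following **stopping-time construction** twice. Let $F\ge0$ with $F^{p-1}\in L^1_{\rm loc}$, and let $E\subset\{F>\lambda\}$ be measurable. Suppose that $\langle F^{p-1}\rangle_{Q_r^\lambda(z)}<\lambda^{p-1}$ whenever $z\in E$ and $r\ge\bar r$.

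For a.e. $z\in E$ there is a largest radius at which this mean equals $\lambda^{p-1}$. For fixed $\lambda$ the cylinders are the balls of a metric. Vitali's lemma thus gives disjoint cylinders $Q^i=Q^\lambda_{r_i}(z_i)$, with $z_i\in E$ and $r_i<\bar r$, such that the $5Q^i$ cover almost all of $E$ and

$$\langle F^{p-1}\rangle_{Q^i}=\lambda^{p-1},\qquad\langle F^{p-1}\rangle_{sQ^i}\le\lambda^{p-1}\quad(s\ge1).\tag{4.1}$$

The equality implies

$$\lambda^{p-1}|Q^i|\le2\int_{Q^i\cap\{F>\lambda/2\}}F^{p-1}.\tag{4.2}$$

The next two lemmas are versions of known results [Ba1, BD, KL, Pv]. We prove them in the form we need.

**Lemma 3.** *Assume (D$_\gamma$) with $R_0\ge2$, and $0\in\bar\Omega$. Let $w\in\mathcal H(Q_4)$ with $\langle|Dw|^{p-1}\rangle_{Q_4}\le H$. Then there is a constant $c_w$, equal to zero if $B_2\not\subset\Omega$, such that*

$$\sup_{Q_1}|w-c_w|+\int_{Q_1}|Dw|^p\le C(H,\gamma).$$

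*Proof.* If $B_2\not\subset\Omega$, then $B_2$ contains a boundary point, so $|B_4\setminus\Omega|\ge\gamma|B_2|$. Poincaré's inequality bounds $\int_{Q_4}|w|^{p-1}$.

If $B_2\subset\Omega$, fix $\psi\in C_c^\infty(B_2)$ with integral one and put $c(t)=\int w\psi\,dx$. The equation gives $|c(t)-c(0)|\le CH$. Poincaré's inequality gives $\int_{Q_2}|w-c(t)|^{p-1}\le CH$. Take $c_w=c(0)$.

In both cases, apply Lemma 2 to $w-c_w\in\mathcal H(Q_2)$. ∎

**Lemma 4.** *Assume (D$_\gamma$) with $R_0\ge2$. There is $\bar q=\bar q(\gamma)>p$ such that every $w\in\mathcal H(Q_2)$ with $\int_{Q_2}|Dw|^p\le H$ satisfies $\int_{Q_1}|Dw|^{\bar q}\le C(H,\gamma)$.*

*Proof.* Let $F=|Dw|\mathbf 1_{Q_2}$, which vanishes outside $\Omega$. Let $1\le s<s'\le2$, and put $\lambda_0=C(H)(s'-s)^{-n-2}$ with $C(H)\ge1$ large.

For $\lambda\ge\lambda_0$, the stopping-time construction applies to $E=Q_s\cap\{F>\lambda\}$ with $\bar r=(s'-s)/20$. The selected cylinders satisfy $20Q^i\subset Q_{s'}$. By (4.1) and the rescaled Lemma 3, $\int_{5Q^i}F^p\le C(\gamma)\lambda^p|Q^i|$. Summing and using (4.2) gives

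$$\int_{Q_s\cap\{F>\lambda\}}F^p\le C_3\lambda\int_{Q_{s'}\cap\{F>\lambda/2\}}F^{p-1},\qquad C_3=C_3(\gamma)\ge1.$$

Put $F_k=\min\{F,k\}$ and $\varepsilon=1/(8C_3)$. Multiply by $\varepsilon\lambda^{\varepsilon-1}$ and integrate over $\lambda_0<\lambda<k$. This gives

$$\int_{Q_s}F^pF_k^\varepsilon\le H\lambda_0^\varepsilon+\frac12\int_{Q_{s'}}F^pF_k^\varepsilon.$$

Apply the iteration lemma and let $k\to\infty$. The claim follows with $\bar q=p+\varepsilon$. ∎

### 4.2 Fields independent of $x$

The classical Lipschitz estimates require more structure than (1.2). We use the following lemma instead. Its proof iterates second differences, an idea used in [BLS]. The interior elliptic version is [KS, Theorem 3.1]. At the boundary we compare with the linear solutions $kx_n$.

**Lemma 5.** *Let $b(\xi,t)$ satisfy (1.2), and let $\Pi$ be $\mathbb R^n$ or $\{x_n>0\}$. Let $v\in\mathcal H(Q_2)$, with $(b,\Pi)$ in place of $(a,\Omega)$, and suppose $\int_{Q_2}(|v|^p+|Dv|^p)\le H$. Then*

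$$\|Dv\|_{L^q(S)}\le C(H,q,S)$$

*for every $q<\infty$ and every compact $S\subset Q_2$.*

*Proof.* All local bounds in this proof depend only on $H$, the exponents and the compact sets involved. By Lemma 2, $v$ is locally bounded. We prove that, for $q\ge p$,

$$Dv\in L^q_{\rm loc}\ \Longrightarrow\ Dv\in L^{q+\sigma/2}_{\rm loc},\qquad\sigma=\frac1{q(q+1)}.$$

This suffices, because the iterates of $q\mapsto q+\frac1{2q(q+1)}$ tend to infinity.

**Step 1: the boundary quotient.** This step is needed only for the half-space. Put $g=|v|/x_n$ for $x_n>0$, and $g=0$ otherwise. By Hardy's inequality, $g\in L^q_{\rm loc}(Q_2)$.

For $k>0$ the function $kx_n$ solves the same equation as $v$. Let $f_k=(v-kx_n)_+$ on $\Pi$, and let $0\le\zeta\in C_c^\infty(Q_2)$. Test the difference of the two equations with $f_k\zeta^p$. With all integrals restricted to $x_n>0$, we get

$$\int\zeta^p|Df_k|^p\le C\int_{\operatorname{supp}\zeta}\big((|Dv|+k)^{p-1}f_k+f_k^2\big).$$

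Where $f_k>0$ we have $k<g$ and $f_k\le|v|\le C$. Hardy's inequality for $\zeta f_k$ therefore gives

$$\int\zeta^p(v/x_n-k)_+^p\le C\int_{\operatorname{supp}\zeta\cap\{g>k\}}(1+|Dv|+g)^{p-1}.$$

Multiply by $k^{q-p}$ and integrate over $k>0$:

$$\int\zeta^p(v/x_n)_+^{q+1}\le C\int_{\operatorname{supp}\zeta}(1+|Dv|+g)^{p-1}g^{q-p+1}\le C.$$

The same argument applies to $-v$, with the field $-b(-\xi,t)$. Thus $g\in L^{q+1}_{\rm loc}(Q_2)$. By Hölder's inequality, for every compact $S'\subset Q_2$,

$$\|v\|_{L^q(S'\cap\{x_n<5s\})}\le Cs^{1+\sigma}.\tag{4.3}$$

**Step 2: second differences.** Fix a cylinder $S\Subset Q_2$ and a cutoff $\zeta\in C_c^\infty(Q_2)$ equal to one near $\bar S$. Let $h=se_i$ with $0<s\le s_0$, where $s_0$ is small. Put

$$f=\Delta_hv=v(\cdot+h,\cdot)-v,\qquad\beta=q-p+1\ge1.$$

In the half-space, let $\chi(x_n)$ be zero for $x_n\le2s$, one for $x_n\ge3s$, and affine in between. In the whole space let $\chi=1$. Set $\eta=\zeta\chi$.

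The $L^q$ norm of $f$ on $\operatorname{supp}\zeta$ is at most $Cs$. On the part where $\chi'\ne0$ it is at most $Cs^{1+\sigma}$, by (4.3).

Since $b$ does not depend on $x$, the translate of $v$ is also a solution. Test the difference of the equations with $|f|^{q-p}f\eta^p$. By (1.2) and Hölder's inequality with exponents $q/(p-1)$ and $q/\beta$,

$$\begin{aligned}\int\eta^p|f|^{q-p}|Df|^p&\le C\int\big(|Dv|+|Dv(\cdot+h,\cdot)|\big)^{p-1}|f|^\beta|D\eta|+C\int_{\operatorname{supp}\zeta}|f|^{\beta+1}\\&\le C\big(s^\beta+s^{\beta(1+\sigma)-1}\big)\le Cs^{q-p+\sigma}.\end{aligned}$$

Also

$$\int|f|^q|D\eta|^p\le C\big(s^q+s^{q(1+\sigma)-p}\big)\le Cs^{q-p+\sigma}.$$

Hence $Z=\eta|f|^{q/p-1}f$ satisfies

$$\int|\Delta_hZ|^p\le s^p\int|DZ|^p\le Cs^{q+\sigma}.$$

Where $\eta=1$ at both $x$ and $x+h$, we have $|\Delta_hf|^q\le C|\Delta_hZ|^p$. The rest of $S$ lies in $\{x_n<3s\}$, and there (4.3) bounds each of the three terms of $\Delta_h^2v$. Thus

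$$\int_S|\Delta_h^2v|^q\le Cs^{q+\sigma}.$$

**Step 3: conclusion.** Let $\tilde q=q+\sigma/2$. Since $v$ is locally bounded,

$$\|\Delta_h^2v\|_{L^{\tilde q}(S)}\le Cs^{1+\alpha},\qquad\alpha=\frac{q+\sigma}{\tilde q}-1>0.$$

Sum the identity

$$\frac{\Delta_{2h}v}{2s}-\frac{\Delta_hv}s=\frac{\Delta_h^2v}{2s}$$

over $s=2^{-l}s_0$, $l\ge1$. The difference quotients along this sequence are then bounded in $L^{\tilde q}(S)$. Hence $D_iv$ is bounded in $L^{\tilde q}(S)$. ∎

### 4.3 Freezing the coefficients and flattening the boundary

**Lemma 6.** *Given $H,\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that $\langle\Theta_{B_2}^2\rangle_{Q_2}\le\delta^2$, and that either $B_4\subset\Omega$ or*

$$B_4\cap\{x_n>4\delta\}\subset B_4\cap\Omega\subset\{x_n>-4\delta\}.$$

*Then for each $w\in\mathcal H(Q_4)$ with $\int_{Q_4}(|w|^p+|Dw|^p)\le H$ there is a vector field $V$ with*

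$$\int_{Q_1}|Dw-V|^{p-1}\le\varepsilon,\qquad\|V\|_{L^q(Q_1)}\le C(H,q)\quad\text{for all }q<\infty.$$

*Proof.* Constants in this proof may depend on $H$, but not on $\delta$ or $\varepsilon$.

In the interior case let $\Pi=\mathbb R^n$ and $\chi=1$. In the boundary case let $\Pi=\{x_n>0\}$, and let $\chi(x_n)$ be zero below $5\delta$, one above $6\delta$, and affine in between. Put

$$U=B_2\cap\Pi,\qquad I=(-4,4),\qquad g=\chi w,\qquad b(\xi,t)=\langle a(\xi,\cdot,t)\rangle_{B_2}.$$

**The comparison function.** We have $\|Dg\|_{L^p(U\times I)}\le C$. In the boundary case this follows from Poincaré's inequality on vertical segments of length $10\delta$, since $w=0$ for $x_n<-4\delta$.

By Hardy's inequality, multiplication by $\chi$ maps $W_0^{1,p}(U)$ into $W_0^{1,p}(\Omega\cap B_4)$ with norm at most $C$. The equation for $w$ therefore bounds $g_t$ in $L^{p'}(I;W^{-1,p'}(U))$.

Let $v$ solve $v_t=\operatorname{div}b(Dv,t)$ in $U\times I$ with parabolic boundary values $g$. The difference $f=g-v$ satisfies $f(-4)=0$ and

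$$\|f\|_{L^p(I;W_0^{1,p}(U))}+\|f_t\|_{L^{p'}(I;W^{-1,p'}(U))}\le C.\tag{4.4}$$

Lemma 5 applies to the zero extension of $v$. So $V=Dv$ has the required $L^q$ bounds, and it remains to show that $V$ is close to $Dw$.

**A starting time.** Let $0<\rho<\frac14$ and $\Lambda=\log(1/\rho)$, and assume $6\delta<\rho^2$. By (4.4), $\|f(-4+s)\|_{W^{-1,p'}}\le Cs^{1/p}$. Hence, for a.e. $s$,

$$\|f(-4+s)\|_2^{2p}\le Cs\|Df(-4+s)\|_p^p.$$

Integrating against $ds/s$ over $(\rho,1)$, we find $t_1\in(-4+\rho,-3)$ with $\|f(t_1)\|_2^2\le C\Lambda^{-1/p}$.

**A logarithmic cutoff.** On $U$ put

$$d=\operatorname{dist}(\cdot,\partial U),\qquad\eta=\min\{1,\ \Lambda^{-1}\log_+(d/\rho^2)\}.$$

Then $|D\eta|\le1/(\Lambda d)$, and $f=w-v$ near $\operatorname{supp}\eta$. Test the difference of the equations with $\eta f$ on $U\times(t_1,1)$:

$$\nu\int\eta|Df|^p\le\frac12\|f(t_1)\|_2^2+\int\eta\,\Theta_{B_2}|Dv|^{p-1}|Df|+\frac C\Lambda\int(|Dw|+|Dv|)^{p-1}\frac{|f|}d.$$

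The last term is at most $C/\Lambda$, by Hardy's inequality and (4.4).

For the middle term, Lemma 5 bounds the $L^{2p}$ norm of $Dv$ on $\operatorname{supp}\eta\times[-4+\rho,1]$ by a constant $C_\rho$. Since $\Theta_{B_2}\le2L$, we also have $\|\Theta_{B_2}\|_{L^{2p'}(Q_2)}\le C\delta^{1/p'}$. Hölder's inequality now gives

$$\int_{t_1}^1\int_U\eta|Dw-Dv|^p\le C\Lambda^{-1/p}+C_\rho\delta^{1/p'}.$$

Outside the strip $|x_n|\le\rho$, almost every point of $Q_1$ has either $\eta=1$ or $Dw=Dv=0$. The strip contributes at most $C\rho^{1/p}$ to $\int_{Q_1}|Dw-Dv|^{p-1}$. To finish, choose first $\rho$ and then $\delta$ small. ∎

## 5. Proofs of Theorem 3 and of the rest of Theorem 1

Under (D$_\gamma$), let $\bar q$ be the exponent of Lemma 4. Under (R$_\delta$), let $\bar q=\max\{p,q\}+1$ and $\gamma=4^{-n}$. In both cases $q<\bar q$.

**Lemma 7 (small cylinders).** *There is $C_0=C_0(\bar q,\gamma)$ such that for each $A\ge1$ there are $\kappa,\delta>0$, depending only on $A,\bar q,\gamma$, with the following property. Assume (D$_\gamma$), respectively (R$_\delta$), with $R_0\ge100$. If*

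$$0\in\Omega,\qquad\langle|Du|^{p-1}\rangle_{Q_{100}}\le1,\qquad|\mu|(\bar Q_{100})\le\kappa,$$

*then*

$$\int_{Q_1\cap\{|Du|>A\}}|Du|^{p-1}\le C_0A^{p-1-\bar q}.$$

*Proof.* Put $\varepsilon=A^{p-1-\bar q}\le1$. Take $w=w_j$ from Lemma 1(b) with $R=100$. Then $\int_{Q_{100}}|Dw|^{p-1}\le C$. We claim that there is $V$ with

$$\int_{Q_1}|Du-V|^{p-1}\le C\varepsilon,\qquad\int_{Q_1}|V|^{\bar q}\le C,$$

where $C$ is independent of $A$.

- Under (D$_\gamma$), apply Lemma 3 on $Q_8$ and then Lemma 4. Take $V=Dw$.
- Under (R$_\delta$) with $B_4\subset\Omega$, apply Lemma 3 on $Q_{16}$. Then apply Lemma 6 to $w-c_w$ on $Q_4$.
- Under (R$_\delta$) with $B_4\not\subset\Omega$, choose $y\in\partial\Omega\cap B_4$. Apply Lemma 3 on $Q_{80}(y,0)$, where $c_w=0$. Then apply Lemma 6, rotated and rescaled, on $Q_{20}(y,0)$. Its conclusion holds on $Q_5(y,0)\supset Q_1$.

The lemma follows from the claim and the pointwise inequality

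$$|Du|^{p-1}\mathbf 1_{\{|Du|>A\}}\le2^{p-1}|Du-V|^{p-1}+2^{\bar q}A^{p-1-\bar q}|V|^{\bar q}.\qquad∎$$

The next lemma is what removes all additive terms from Theorem 3.

**Lemma 8 (large cylinders).** *For each $d>0$ there are $R\ge500$ and $\kappa>0$ with the following property. If $\Omega\subset B_d$, $\langle|Du|^{p-1}\rangle_{Q_1}=1$ and $\langle|Du|^{p-1}\rangle_{Q_R}\le1$, then $|\mu|(\bar Q_R)>\kappa$.*

*Proof.* Let $\varepsilon\in(0,1)$ and $R>\max\{500,2d\}$. Let $\kappa=\kappa(R,\varepsilon)$ be as in Lemma 1. Suppose that $|\mu|(\bar Q_R)\le\kappa$, and take $w=w_j$ from Lemma 1(b).

Since $w(\cdot,t)\in W_0^{1,p}(B_R)$, Poincaré's inequality gives $\langle|w/R|^{p-1}\rangle_{Q_R}\le C$. By Lemma 2, $|w|\le CR$ on $Q_{R/2}$, with $C$ independent of $R$. So $Y(t)=\int_\Omega w^2dx$ satisfies

$$Y(-R^2/4)\le C_dR^2,\qquad Y'\le-2\nu\int_\Omega|Dw|^pdx\le-c_dY^{p/2}.$$

If $Y(-1)\ge\varepsilon$, then $Y\ge\varepsilon$ at all earlier times, and therefore

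$$\varepsilon\le C_dR^2\exp\big(-c_d\,\varepsilon^{p/2-1}(R^2/4-1)\big).$$

Choose $R=R(d,\varepsilon)$ so large that this is false. Then $2\nu\int_{Q_1}|Dw|^p\le Y(-1)<\varepsilon$. Hence

$$|Q_1|=\int_{Q_1}|Du|^{p-1}\le C\varepsilon^{1/p'},$$

which is a contradiction for small $\varepsilon$. ∎

**Proof of Theorem 3.** Put $F=|Du|$ and $G(\lambda)=\int_{\{F>\lambda\}}F^{p-1}$. For every exponent $e>p-1$, the layer-cake formula gives

$$G(\lambda)\le C_e\,\lambda^{p-1-e}\sup_{\lambda'\ge\lambda}(\lambda')^e|\{F>\lambda'\}|.\tag{5.1}$$

Let $A\ge1$. Take $R$ from Lemma 8 with $d=500\operatorname{diam}\Omega/R_0$. Let $\kappa\le1$ be admissible in both Lemmas 7 and 8.

Fix any $\lambda>0$. By the rescaled Lemma 1(a), $\langle F^{p-1}\rangle_{Q_r^\lambda(z)}<\lambda^{p-1}$ for all large $r$, uniformly in $z$. So the stopping-time construction applies to $E=\{F>\lambda\}\subset\Omega\times\mathbb R$. Call $Q^i$ *good* if

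$$|\mu|(\overline{RQ^i})\le\kappa\lambda r_i^{n+1},$$

and *bad* otherwise.

A good cylinder has $r_i\le R_0/500$. Otherwise, rescaling $Q^i$ to $Q_1$ would place $\Omega$ inside $B_d$, and (4.1) would contradict Lemma 8. We may thus rescale $5Q^i$ to $Q_1$ and apply Lemma 7:

$$\int_{5Q^i\cap\{F>A\lambda\}}F^{p-1}\le CC_0A^{p-1-\bar q}\lambda^{p-1}|Q^i|.$$

Now let $Q^i$ be bad, and put $c=\kappa(2R)^{-n-1}\le1$. For each $z\in Q^i$ we have $\overline{RQ^i}\subset Q^{c\lambda}_{2Rr_i}(z)$, because $p\ge2$. Hence

$$|\mu|\big(Q^{c\lambda}_{2Rr_i}(z)\big)>c\lambda(2Rr_i)^{n+1}.$$

This shows that $Q^i\subset\{\mathcal N\mu\ge c\lambda\}$. Also $\int_{5Q^i}F^{p-1}\le5^{n+2}\lambda^{p-1}|Q^i|$, by (4.1).

Sum over $i$, using disjointness and (4.2). For every $\lambda>0$ we obtain

$$G(A\lambda)\le C_4A^{p-1-\bar q}G(\lambda/2)+C\lambda^{p-1}|\{\mathcal N\mu\ge c\lambda\}|,$$

where $C_4=C_4(\bar q,\gamma)$.

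Put $\Phi(\lambda)=(\lambda^{q-p+1}G(\lambda))^{1/q}$. Since $q<\bar q$, we can fix $A$ with $C_42^{q-p+1}A^{q-\bar q}\le2^{-q}$. This also fixes $\delta$, independently of $\Omega$. Then

$$\Phi(A\lambda)\le\tfrac12\Phi(\lambda/2)+C\lambda|\{\mathcal N\mu\ge c\lambda\}|^{1/q}.$$

By (2.1) and (5.1), $\Phi(\lambda)\le C_M\lambda^{1-p_1/q}$. As $q>p_1$, the norm of $\Phi$ in $L^s((0,k),d\lambda/\lambda)$ is finite for every $k<\infty$. Take this norm in the last inequality, absorb the first term on the right, and let $k\to\infty$. Since $\lambda|\{F>\lambda\}|^{1/q}\le\Phi(\lambda)$, the theorem follows. ∎

**Proof of Theorem 1, cases 2 and 3.** Here $m=\frac{p\theta}{2(\theta-1)}\ge p>p_1$, and $m\to p$ as $\theta\to2$. So Theorem 3 applies with $q=m$ and $s=\infty$ in both cases, provided $\varepsilon_0$ is small. It remains to estimate $\mathcal N\mu$.

Suppose $\mathcal N\mu(z)>\lambda$. The cylinders $Q_r^\lambda$ shrink as $\lambda$ increases, so there is $r>0$ with

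$$|\mu|(Q_r^\lambda(z))>\lambda r^{n+1}.\tag{5.2}$$

Such a cylinder satisfies $|Q_r^\lambda|\le C\lambda^{1-p}r\,|\mu|(Q_r^\lambda(z))$. If all radii satisfying (5.2) are at most $r(\lambda)$, Vitali's lemma gives

$$|\{\mathcal N\mu>\lambda\}|\le C\lambda^{1-p}r(\lambda)M.\tag{5.3}$$

For $\lambda\le1$ take $r(\lambda)=(M/\lambda)^{1/(n+1)}$. Then $\lambda^m|\{\mathcal N\mu>\lambda\}|\le CM^{1+1/(n+1)}$.

For $\lambda>1$ put $\rho=\lambda^{(2-p)/2}r\le r$. The cylinder $Q_r^\lambda(z)$ is covered by $C(r/\rho)^n$ standard cylinders of radius $\rho$. Therefore (5.2) implies

$$\lambda r^{n+1}\le CKr^n\rho^{2-\theta},\qquad\text{that is,}\qquad r^{\theta-1}\le CK\lambda^{-1-\frac{(p-2)(2-\theta)}2}.$$

We may thus take $r(\lambda)=CK^{1/(\theta-1)}\lambda^{p-1-m}$. Now (5.3) gives $\lambda^m|\{\mathcal N\mu>\lambda\}|\le CMK^{1/(\theta-1)}$, and (1.3) follows. ∎

## 6. Optimality: proof of Theorem 2

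**Step 1: concentrated mass forces a large gradient.** Let $P$ be the product of a closed cube of side $r$ and a closed time interval of length $\tau=\lambda^{2-p}r^2$. Let $P^*$ be the concentric box with all sides doubled. Suppose that $P^*\subset\Omega_T$, $\mu\ge0$ and

$$\mu(P)=\mu(P^*)=\lambda r^{n+1}.$$

We claim that

$$\int_{P^*\cap\{|Du|>c\lambda\}}|Du|^{p-1}\ge c\,r\,\mu(P).\tag{6.1}$$

Centre $P$ at the origin. Fix $\Psi\in C_c^\infty((-1,1)^{n+1})$ with $D_1\Psi=1$ on $[-\frac12,\frac12]^{n+1}$. Test the equation with $(D_1\Psi)(x/r,t/\tau)$, and integrate by parts in $x_1$ in the term containing $u$. This gives

$$\mu(P)\le C\int_{P^*}\Big(\frac r\tau|Du|+\frac1r|Du|^{p-1}\Big).$$

Equivalently,

$$\lambda^{p-1}|P|=r\mu(P)\le C\int_{P^*}\big(\lambda^{p-2}|Du|+|Du|^{p-1}\big).$$

For small $c$, the set $\{|Du|\le c\lambda\}$ contributes at most half of the left side. On its complement, $\lambda^{p-2}|Du|\le c^{2-p}|Du|^{p-1}$. After decreasing $c$, this proves (6.1).

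If $\theta=n+2$, take $\mu=M\delta_{z_0}$ and $r=(M/\lambda)^{1/(n+1)}$. Then (6.1) and (5.1) give (1.4). From now on let $\theta<n+2$.

**Step 2: the building block.** For $\lambda\ge1$ put

$$r=\lambda^{p-1-m},\qquad\tau=\lambda^{2-p}r^2\le r^2,\qquad\omega(\lambda)=\lambda r^{n+1}.$$

A *$\lambda$-plate* is a box $P$ with these dimensions, carrying the uniform measure of mass $\omega(\lambda)$. Since $m>p_1$, $\omega$ is a negative power of $\lambda$. The definition of $m$ gives

$$\omega(\lambda)=\min\{r^{n+2-\theta},\ r^n\tau^{1-\theta/2}\}.$$

The mass that a plate gives to any cylinder $Q_s(z)$ is at most

$$C\omega(\lambda)\min\{1,s/r\}^n\min\{1,s^2/\tau\}\le Cs^{n+2-\theta}.\tag{6.2}$$

Indeed, the ratio of the two sides is largest at $s=\sqrt\tau$ or at $s=r$. At those two values the inequality follows from the formula for $\omega$.

**Step 3: a Cantor construction.** For small $M$, start with one $\lambda_0$-plate $P_0$, where $\omega(\lambda_0)=M$ and $P_0^*\subset\Omega_T$.

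Suppose generation $j$ consists of finitely many disjoint $\lambda_j$-plates, with dimensions $r_j,\tau_j$ and total mass $M$. Denote the sum of their measures by $\mu^{(j)}$.

Let $\rho_{j+1}=r_j/N$, where $N$ is a large integer. Divide each plate into congruent cells of spatial side $\rho_{j+1}$ and time length $\tau_j/\lceil\tau_j/\rho_{j+1}^2\rceil$. This length lies between $\rho_{j+1}^2/2$ and $\rho_{j+1}^2$. Define $\lambda_{j+1}$ by requiring $\omega(\lambda_{j+1})$ to equal the mass of one cell.

As $N\to\infty$ we have $\lambda_{j+1}\to\infty$ and $\omega(\lambda_{j+1})=O(\rho_{j+1}^{n+2})$. Hence

$$r_{j+1}^{n+2}=\omega(\lambda_{j+1})\,r_{j+1}/\lambda_{j+1}=o(\rho_{j+1}^{n+2}).$$

Fix $N$ so that $\lambda_{j+1}\ge2\lambda_j$ and $r_{j+1}\le\rho_{j+1}/4$. Place one $\lambda_{j+1}$-plate at the centre of each cell. Its double lies in the interior of that cell. These plates form generation $j+1$.

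The measures $\mu^{(j)}$ converge weakly to a measure $\mu$ of mass $M$. For every $j$, this measure is carried by the plates of generation $j$ and gives each of them mass $\omega(\lambda_j)$.

To check the Morrey condition, put $\rho_0=\infty$ and let $\rho_{j+1}\le s<\rho_j$. The measures $\mu$ and $\mu^{(j)}$ give the same mass to each cell of side $\rho_{j+1}$. Thus

$$\mu(Q_s(z))\le\mu^{(j)}(Q_{Cs}(z)).$$

The cylinder $Q_{Cs}(z)$ meets at most $C(n)$ plates of generation $j$. This is trivial for $j=0$. For $j\ge1$ it holds because the plates lie in distinct cells of side $\rho_j>s$. By (6.2), $[\mu]_\theta\le C_5=C_5(n)$.

**Step 4: conclusion.** Sum (6.1) over the plates of generation $j$, whose doubles are disjoint:

$$\int_{\Omega_T\cap\{|Du|>c\lambda_j\}}|Du|^{p-1}\ge cMr_j=cM\lambda_j^{p-1-m}.$$

Apply (5.1) on $\Omega_T$ with $e=m$, and let $j\to\infty$. We obtain

$$\limsup_{\lambda\to\infty}\lambda^m|\{|Du|>\lambda\}|\ge cM.$$

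This is (1.4) for $K=C_5$.

For general $K$, carry out the construction in a rescaled domain and dilate parabolically by $\ell=(K/C_5)^{1/(\theta-1)}$, as in §2. The dilation multiplies the Morrey norm by $\ell^{\theta-1}$, the mass by $\ell^{n+1}$, and the measure of each gradient level set by $\ell^{n+2}$. This gives (1.4).

Finally, membership in $L^{m,s}$ with $s<\infty$ would force $\lambda^m|\{|Du|>\lambda\}|\to0$, contradicting (1.4). ∎
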